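\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\textup{i}}
\newcommand{\hf}{\tfrac12}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Intercepts of multi-reggeon states]
{Complex hypergeometric functions and\\ intercepts of multi-reggeon states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lower bounds are proved for the Hamiltonian of $N$ reggeized gluons in
multicolour QCD. No state has an intercept above that of the BFKL Pomeron, and
the excess of the intercept over one is at most $C/N$. For odd $N$ there is no
excess at all, so the Bartels--Lipatov--Vacca solution is the leading odderon.
The first two bounds follow from a maximum principle for functions of one
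continuous and one discrete variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the leading logarithmic approximation of quantum chromodynamics, the growth
of amplitudes with energy is controlled by compound states of reggeized gluons.
The two-gluon state, the Pomeron, was found by Balitsky, Fadin, Kuraev and
Lipatov \cite{BFKL}. The equation for $N$ gluons is due to Bartels and to
Kwieci\'nski and Prasza{\l}owicz \cite{BKP}. For a large number of colours
$N_c$ it describes an integrable $N$-body system, the closed Heisenberg magnet
with spins in the principal series of $SL(2,\CC)$ \cite{L,FK}.

Wave functions of this system depend on $z_1,\dots,z_N\in\CC$, with indices
taken modulo $N$, and their norm is
$$
\|\Psi\|^2=\int_{\CC^N}|\partial_1\cdots\partial_N\Psi|^2\,d^2z_1\cdots d^2z_N,
\qquad \partial_j=\frac{\partial}{\partial z_j}.
$$
Any $\partial_j$ may be replaced here by $\bar\partial_j$. The Hamiltonian is
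$H_N=\frac14\sum_{j=1}^Nh_{j,j+1}$, where \cite{Lrev}
\begin{align}\label{h}
\langle\Psi,h_{12}\Psi\rangle
&=\langle\Psi,(\ln|p_1|^2+\ln|p_2|^2+4\gamma)\Psi\rangle\\
&\quad+\int\ln|z_1-z_2|^2\big(|\partial_1\bar\partial_2\Psi'|^2
+|\bar\partial_1\partial_2\Psi'|^2\big)\prod_jd^2z_j.\notag
\end{align}
Here $\Psi'=\partial_3\cdots\partial_N\Psi$,
$|p_j|^2=-\partial_j\bar\partial_j$, and $\gamma$ is Euler's constant. Physical
states are invariant under cyclic permutations of the $z_j$. If $E_N$ is the
bottom of the spectrum on such states, the intercept is
$$
j_N=1-\frac{\alpha_sN_c}{\pi}E_N.
$$
For $N=3$ the same Hamiltonian governs the $C$-odd exchange, the odderon, at
every $N_c\geq3$.

For $N=2$ the energies are
\be\label{bfkl}
2\RE\frac{\Gamma'}{\Gamma}\Big(\frac{1+|\ell|}2+\ii\nu\Big)+2\gamma,
\qquad \ell\in\Z,\quad\nu\in\R,
\ee
and $E_2=-4\ln2$. Applied bond by bond, this gives only $H_N\geq-2N\ln2$.

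For $N=3$, Janik and Wosiek \cite{JW} computed a state of energy about $0.247$.
Bartels, Lipatov and Vacca \cite{BLV} then found exact solutions with the
energies \eqref{bfkl} for odd $\ell$, which reach zero. It is generally believed,
on numerical grounds, that nothing lies lower (see the review \cite{E}).

For $N\geq4$ there have been conflicting answers. Derkachov, Korchemsky,
Kota\'nski and Manashov \cite{DKM,DKKM} solved their quantization conditions
numerically up to $N=8$. They found $E_4\approx-0.674$, no negative energies for
odd $N$, and a decay like $1/N$ for even $N$. De Vega and Lipatov \cite{dVL},
using other quantization conditions, reported a four-gluon state with an
intercept above that of the Pomeron. The separation of variables behind these
computations is now known to be unitary \cite{M}. However, we know of no proof
of a lower bound on $H_N$ which is uniform in $N$, nor of the inequality
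$E_3\geq0$.

The purpose of this work is to prove such bounds. \emph{For every $N\geq2$}
\be\label{A}
H_N\geq-\varepsilon_N,\qquad 4\ln2=\varepsilon_2>\varepsilon_3>\varepsilon_4>\cdots,
\ee
\emph{with $\varepsilon_N$ given by the integral \eqref{eps}. There is an
absolute constant $C$ such that}
\be\label{B}
H_N\geq-C/N.
\ee
\emph{Finally,}
\be\label{C}
\langle\Psi,H_N\Psi\rangle\geq0\quad\text{\emph{if}}\quad
\Psi(z_2,\dots,z_N,z_1)=(-1)^{N-1}\Psi(z_1,\dots,z_N).
\ee
For odd $N$ the last condition holds for all physical states.

We prove these inequalities on the space $\mathcal D$ of finite sums of products
$\Phi_1(z_1)\cdots\Phi_N(z_N)$ with $\Phi_j\in C_c^\infty(\CC)$, and take $H_N$
to be the Friedrichs extension. This is not restrictive. Put
$\phi=\partial_1\cdots\partial_N\Psi$, let $\hat\phi(k)$ be its Fourier
transform, and fix $0<\delta<1$. The space $\mathcal D$ is dense for the norm
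$\|(1+|z|^\delta)\phi\|_{L^2}+\||k|^\delta\hat\phi\|_{L^2}$. The form \eqref{h}
is continuous in this norm, by the fractional Hardy inequality and the
boundedness of the Beurling transform with power weights.

Our main tool comes from the work of Sarkissian and Spiridonov \cite{SS} on the
degeneration of elliptic hypergeometric functions to complex ones (see
\cite{BSS} for later developments). They observed that at this level a
difference equation should be read as a recurrence-difference equation in one
continuous and one discrete variable. It is then accompanied by a second
equation, and the two together distinguish the solution. We consider the Baxter
function of the magnet in this way, on a family of strips labelled by an
integer. The shifts in the two variables give a bilinear relation between the
boundary of one strip and the axes of its neighbours. This relation has a maximum
principle, which lets us compare any $N$-gluon state with a single complex
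hypergeometric function. No quantization conditions are used. Inequality
\eqref{C} has a separate algebraic proof.

\section{Baxter function with continuous and discrete arguments}

For $v\in\CC$ and $n\in\Z$ we write
$$
[x]^{v,n}=|x|^{2v}e^{\ii n\arg x}=x^a\bar x^{a'},
\qquad a=v+\frac n2,\quad a'=v-\frac n2.
$$
The Fourier transform of this function is
\be\label{FT}
\frac1\pi\int[x]^{v,n}e^{\ii\RE(\bar kx)}d^2x
=\ii^{|n|}e^{\ii n\arg k}\,
\frac{\Gamma(1+v+|n|/2)}{\Gamma(-v+|n|/2)}\Big|\frac k2\Big|^{-2-2v},
\quad -1<\RE v<0.
\ee
The ratio of gamma functions is the gamma function of the complex field used in
\cite{SS}. Its modulus equals one for $\RE v=-\hf$.

For $\Phi\in C_c^\infty(\CC)$, $z\neq z'$ and $|\RE v|<1$ define
\be\label{phi}
\varphi_n(v;\Phi)(z,z')=\frac1\pi\int[\chi]^{v,n}\,\partial\bar\partial\Phi(w)\,d^2w,
\qquad\chi=\frac{w-z}{w-z'}.
\ee
This function is holomorphic in $v$ and smooth for $z\neq z'$. For
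$\Psi=\Phi_1\otimes\dots\otimes\Phi_N$ we put
$$
F_n(v)=\prod_{j=1}^N\varphi_n(v;\Phi_j)(z_j,z_{j+1}),
$$
and we extend the definition to $\mathcal D$ by linearity. Up to normalization,
$F_n(v)$ is the result of applying the Baxter operator of \cite{DKM} to $\Psi$.
We regard it as a vector of the Hilbert space with the norm
$$
\|F\|^2=\int|F|^2\prod_{j=1}^N\frac{d^2z_j}{|z_j-z_{j+1}|^2}.
$$
Scalar products are antilinear in the first argument.

Let us estimate this norm. Introduce the chordal distance and the area element of
the Riemann sphere,
$$
\rho(z,z')=\frac{|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}},\qquad
d\sigma=\frac{d^2z}{(1+|z|^2)^2},
$$
and set
$$
\lambda=1+|v|+|n|,\qquad
\tilde\varphi=|\varphi_n(v;\Phi)|\Big(\frac{1+|z'|^2}{1+|z|^2}\Big)^{\RE v}.
$$
We claim that for $|\RE v|\leq b<1$
\be\label{est}
\tilde\varphi\leq C\min\big(\lambda\rho,\,(\lambda\rho)^{-1}\big),
\ee
where $\rho=\rho(z,z')$ and $C$ depends only on $\Phi$ and $b$.

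With the extra factor included, the modulus of the kernel in \eqref{phi} is
$(\rho(w,z)/\rho(w,z'))^{2\RE v}$. Its integral against $d\sigma(w)$ is
uniformly bounded, so $\tilde\varphi\leq C$. This gives the first bound in
\eqref{est} for $\rho\geq\hf$.

For $\rho<\hf$ rotate the sphere so that $z'=0$. This does not change
$\tilde\varphi$, and the measure $\partial\bar\partial\Phi\,d^2w$ is still
dominated by $C\,d\sigma$ and has total mass zero. We may therefore replace
$[\chi]^{v,n}$ by $[\chi]^{v,n}-1$. The latter is $O(\lambda|z/w|)$ for
$|w|\geq2|z|$, and the disc $|w|<2|z|$ contributes $O(|z|^2)$. The first bound
follows.

For the second bound put $P(w)=(w-z)(w-z')/(z-z')$. Since
$P\,\partial_w\chi=\chi$, integration by parts gives
$$
a\,\varphi_n(v;\Phi)=-\frac1\pi\int[\chi]^{v,n}\,
\partial_w\big(P\,\partial\bar\partial\Phi\big)\,d^2w.
$$
The coefficients of $P$ are $O(1/\rho)$, whence $|a|\tilde\varphi\leq C/\rho$. As
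$\lambda\leq C(1+|a|)$, this completes the proof of \eqref{est}.

For a product state the extra factors cancel around the chain, and
$$
\|F_n(v)\|^2=\int\prod_j
\frac{\tilde\varphi_j(z_j,z_{j+1})^2}{\rho(z_j,z_{j+1})^2}\,d\sigma(z_j).
$$
By \eqref{est}, each factor is at most $C\lambda^2$, and its integral over either
argument is at most $C$. We bound one factor by its supremum and integrate the
others along the resulting open chain. Thus, for every $\Psi\in\mathcal D$,
\be\label{growth}
\|F_n(v)\|\leq C_\Psi\,\lambda,\qquad|\RE v|\leq b<1.
\ee
In particular, $F_n(v)$ is a holomorphic vector function for $|\RE v|<1$. Since
$\varphi_0(0;\Phi)=0$, we also have
\be\label{zero}
F_0(v)=O(v^N),\qquad v\to0.
\ee

The Hamiltonian appears at $v=\hf$, $n=\pm1$. For $n=1$ the kernel is
$\chi=1-(z-z')/(w-z')$, so that
$$
\varphi_1(\hf;\Phi)=(z-z')\,\partial\Phi(z').
$$
The derivative in $v$ has the kernel $\chi\ln|\chi|^2$, and we find
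\begin{align}\label{der}
\frac{\partial_v\varphi_1(\hf;\Phi)}{z-z'}
&=\frac{\Phi(z)-\Phi(z')}{z-z'}
-\frac1\pi\int\frac{\ln|w-z|^2}{w-z'}\,\partial\bar\partial\Phi(w)\,d^2w\\
&\quad+(\ln|p|^2+2\gamma)\,\partial\Phi(z').\notag
\end{align}
The last term is the integral with the kernel $\pi^{-1}\ln|w-z'|^2/(w-z')$,
evaluated by differentiating \eqref{FT} at $v=-\hf$, $n=-1$.

Multiply \eqref{der} by $\overline{\partial\Theta(z')}$, where
$\Theta\in C_c^\infty(\CC)$, and integrate over $z'$. The first term gives
$$
-\int\frac{\bar\Theta\,\bar\partial\Phi}{w-z}\,d^2w.
$$
By the Cauchy--Pompeiu formula the second term gives
$$
-\int\bar\Theta\,\ln|w-z|^2\,\partial\bar\partial\Phi\,d^2w
=\int\ln|w-z|^2\,\overline{\bar\partial\Theta}\,\bar\partial\Phi\,d^2w
+\int\frac{\bar\Theta\,\bar\partial\Phi}{w-z}\,d^2w.
$$
The integrals with the denominator $w-z$ cancel.

In $\langle F_1(\hf),F_1'(\hf)\rangle$ the variable $z=z_j$ carries the factor
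$\partial\Phi_{j-1}(z_j)$. Hence the $j$-th term of the derivative contributes
the expectation of $\ln|p_j|^2+2\gamma$ and the logarithmic integral in
\eqref{h} containing $\partial_{j-1}\bar\partial_j$. For $n=-1$ the roles of
$\partial$ and $\bar\partial$ are exchanged. Adding the two cases, we obtain for
$\|\Psi\|=1$
\be\label{HQ}
\|F_{\pm1}(\hf)\|=1,\qquad
4\langle\Psi,H_N\Psi\rangle
=\frac{d}{dv}\Big(\ln\|F_1(v)\|+\ln\|F_{-1}(v)\|\Big)\Big|_{v=1/2},
\ee
the derivative being taken along the real axis.

\section{Bilinear recurrence-difference relation}

Differentiating the kernel in \eqref{phi} gives two contiguous relations,
\begin{align}
(z-z')\,\partial_{z'}\varphi_n(v)&=a\big(\varphi_n(v)-\varphi_{n+1}(v+\hf)\big),
\label{c1}\\
(z-z')\,\partial_{z}\varphi_n(v)&=a\big(\varphi_n(v)-\varphi_{n-1}(v-\hf)\big).
\label{c2}
\end{align}
They hold for $|\RE v|<\hf$ by differentiation under the integral sign. By
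analytic continuation they hold whenever both arguments lie in $|\RE v|<1$. We
now deduce from them that, for $y\in\R$,
\be\label{T}
\|F_n(-\hf+\ii y)\|^2=\|\Psi\|^2+\langle F_{n-1}(\ii y),F_{n+1}(\ii y)\rangle.
\ee

It is enough to prove the polarized identity for two product states
$\otimes\Theta_j$ and $\otimes\Phi_j$. Fix $v=-\hf+\ii y$ and, omitting the index
$j$, put
\begin{align*}
f&=\varphi_n(v;\Phi),& f_+&=\varphi_{n+1}(\ii y;\Phi),\\
r&=\overline{\varphi_n(v;\Theta)}=\varphi_{-n}(\bar v;\bar\Theta),&
r_+&=\overline{\varphi_{n-1}(\ii y;\Theta)}=\varphi_{1-n}(-\ii y;\bar\Theta).
\end{align*}
The holomorphic exponents of $f,f_+,r,r_+$ are $a$, $a+1$, $-a-1$, $-a$,
respectively. Relations \eqref{c1} and \eqref{c2} yield
$$
(z-z')^2\,\partial_{z'}\frac{fr}{z-z'}=(a+1)fr_+-af_+r
=-(z-z')^2\,\partial_z\frac{f_+r_+}{z-z'}.
$$
Therefore the kernels $K=fr/|z-z'|^2$ and $K^+=f_+r_+/|z-z'|^2$ satisfy
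\be\label{cons}
\partial_{z'}K+\partial_zK^+=0,\qquad z\neq z'.
\ee

Consider the operators
$$
(Ae)(z')=\int K(z,z')e(z)\,d^2z,\qquad
(A^+\alpha)(z')=\int K^+(z,z')\alpha(z)\,d^2z.
$$
The first acts on functions in $L^2(d\sigma)$, and the second on forms
$\alpha\,dz$ with $\alpha\in L^2(d^2z)$. By \eqref{est},
$$
|K|\leq\frac{C}{(1+|z|^2)^{2}},\qquad |K^+|\leq\frac{C}{(1+|z|^2)(1+|z'|^2)}.
$$
This says that both kernels are bounded in the spherical metric, so both
operators are Hilbert--Schmidt. The diagonal and the sets $z=\infty$,
$z'=\infty$ have real codimension two. Cutting out their
$\epsilon$-neighbourhoods produces an error $O(\epsilon)$, so \eqref{cons} holds
in the sense of distributions on the product of two spheres. Consequently $A$
preserves the Sobolev space $H^1$ of the sphere, and
\be\label{int}
\partial A=A^+\partial.
\ee

In particular, $A1$ is a constant. To find it, let $z'\to\infty$. By dominated
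convergence,
$$
A1=\int\overline{T\Theta}\;T\Phi\,d^2z,\qquad
(T\Phi)(z)=\frac1\pi\int[w-z]^{v,n}\,\partial\bar\partial\Phi(w)\,d^2w.
$$
According to \eqref{FT}, the operator $T$ is a Fourier multiplier of modulus
$|k|/2$. Hence $A1=\int\overline{\partial\Theta}\,\partial\Phi\,d^2z$.

Now restore the index $j$ and let $\mathbf A=A_N\cdots A_1$ and
$\mathbf A^+=A_N^+\cdots A_1^+$. These operators are of trace class because
$N\geq2$. Their traces are the cyclic integrals of their kernels. These are the
polarized forms of the left-hand side of \eqref{T} and of its last term.

Let $e_0,e_1,\dots$ be an orthonormal basis of spherical harmonics, with $e_0$
constant and $\mu_m=\int|\partial e_m|^2d^2z$. The functions
$\mu_m^{-1/2}\partial e_m$, $m\geq1$, form an orthonormal basis of $L^2(d^2z)$,
and \eqref{int} gives
$$
\langle\partial e_m,\mathbf A^+\partial e_m\rangle
=\langle\partial e_m,\partial\mathbf Ae_m\rangle
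=\mu_m\langle e_m,\mathbf Ae_m\rangle.
$$
Therefore
$$
\Tr\mathbf A-\Tr\mathbf A^+=\langle e_0,\mathbf Ae_0\rangle
=\prod_{j=1}^N\int\overline{\partial\Theta_j}\,\partial\Phi_j\,d^2z,
$$
which proves \eqref{T}.

The substitution $(v,n)\to(-v,-n)$ exchanges $z$ and $z'$ in \eqref{phi}, that
is, it reverses the chain. Applying \eqref{T} to the reversed state covers the
line $\RE v=\hf$. For $\|\Psi\|=1$ we arrive at
\be\label{ineq}
\|F_n(\pm\hf+\ii y)\|^2\leq1+\|F_{n+1}(\ii y)\|\,\|F_{n-1}(\ii y)\|.
\ee
Relations of the form \eqref{T} are known for compact chains as $T$-systems
\cite{KP}. The essential point here is that $N$ does not appear in \eqref{ineq}.

\section{Complex hypergeometric solution}

We need a scalar solution of the bilinear relation which grows faster than
\eqref{growth} and has as few zeros as possible. It is built from the complex
Euler integral
$$
\mathcal A(x)=\int_\CC\frac{d^2s}{|s(s-1)(s-x)|}
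=8\RE\big(\mathsf K(x)\overline{\mathsf K(1-x)}\big),\qquad
\mathsf K(x)=\frac\pi2\,{}_2F_1(\hf,\hf;1;x).
$$
The second expression is the classical formula for half the area of the period
parallelogram of the Legendre curve.

Put $x=e^w$, $w=t+\ii\theta$, and
$$
\mathcal G=\frac{|1-x|}{\pi}\mathcal A(x),\qquad
D=|2\cosh w-2|=2\cosh t-2\cos\theta,\qquad \kappa=\frac{\mathcal G}{D^2}.
$$
These functions are even in $t$ and in $\theta$. The hypergeometric equation for
$\mathsf K$ becomes
\be\label{ode}
(2\cosh w-2)\,\partial_w^2\mathcal G=-\tfrac14\mathcal G.
\ee
The expansion $\mathsf K(1-x)=\hf\ln(16/x)+O(x\ln x)$ gives
\begin{align}
\kappa&=e^{-2|t|}(8\ln2+2|t|)+O(|t|e^{-3|t|}),&&|t|\to\infty,\label{as1}\\
\kappa&\sim2|w|^{-3}\ln(1/|w|),&&w\to0.\label{as2}
\end{align}
For $|\RE v|<1$ we define
\be\label{g}
g_n(v)=\frac1{4\pi}\int_{-\infty}^\infty\int_{-\pi}^{\pi}
\big(1-\cosh(2vt+\ii n\theta)\big)\,\kappa\,d\theta\,dt.
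\ee
Clearly $g_n(v)=g_{-n}(v)=g_n(-v)=\overline{g_n(\bar v)}$. On the imaginary axis
$g_n$ is positive, except for a zero of $g_0$ at $v=0$, which has order exactly
two. In closed substrips $g_n(v)=O(\lambda^2)$.

Let $|\RE v|<\hf$. We have $2vt+\ii n\theta=aw+a'\bar w$, so the second
difference of \eqref{g} with respect to $a$ equals
$$
-\frac1{4\pi}\iint\cosh(aw+a'\bar w)\,
\frac{\mathcal G}{2\cosh\bar w-2}\,d\theta\,dt.
$$
Multiply this by $a^2$ and use
$a^2\cosh(aw+a'\bar w)=\partial_w^2\big(\cosh(aw+a'\bar w)-1\big)$. Integrate by
parts twice. The boundary terms on $|w|=\epsilon$ are $O(\epsilon\ln\epsilon)$,
and those at $|t|=\infty$ vanish. Equation \eqref{ode} then gives the first of
the following two equations, and the symmetry $n\to-n$ gives the second:
\begin{align}
g_{n+1}(v+\hf)+g_{n-1}(v-\hf)&=\Big(2-\frac1{4a^2}\Big)g_n(v),\label{B1}\\
g_{n-1}(v+\hf)+g_{n+1}(v-\hf)&=\Big(2-\frac1{4a'^2}\Big)g_n(v).\label{B2}
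\end{align}
This is a pair of recurrence-difference equations of the kind described in
\cite{SS}. They are also the two Baxter equations of the Pomeron \cite{DKM}.

From \eqref{as1} we find, as $\epsilon\to0^+$,
$$
g_0(-1+\epsilon)=-\frac12\int_0^\infty e^{-2\epsilon t}(8\ln2+2t)\,dt+O(1)
=-\frac{1+8\epsilon\ln2}{4\epsilon^2}+O(1).
$$
Substituting this into \eqref{B1} with $n=1$ and $v=-\hf+\epsilon$, we get
$g_1(-\hf+\epsilon)=1+8\epsilon\ln2+O(\epsilon^2)$. Since $g_1$ is even,
\be\label{val}
g_1(\hf)=1,\qquad g_1'(\hf)=-8\ln2.
\ee

Both equations are needed for the next step. Let
$$
W_n(v)=g_n(v+\hf)g_n(v-\hf)-g_{n+1}(v)g_{n-1}(v),\qquad|\RE v|<\hf.
$$
For $-\hf<\RE v<0$, write \eqref{B1} at the points $(v,n+1)$ and $(v+\hf,n)$,
which have the same value of $a$. Eliminating the coefficient gives
$W_n(v)=W_{n+1}(v+\hf)$. In the same way \eqref{B2} gives
$W_n(v)=W_{n-1}(v+\hf)$. Thus each $W_n$ extends to an entire function of period
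one and of polynomial growth. It is therefore a constant, and this constant does
not depend on $n$. Since $W_1(0)=1$ by \eqref{val},
\be\label{Tg}
g_n(v+\hf)g_n(v-\hf)=1+g_{n+1}(v)g_{n-1}(v).
\ee
In particular, $|g_n(\pm\hf+\ii y)|^2=1+g_{n+1}(\ii y)g_{n-1}(\ii y)$.

Let us locate the zeros in the closed strip $S=\{|\RE v|\leq\hf\}$. Feynman
parameters give
$$
\mathcal A(x)=\int_{\substack{s_i>0\\ s_1+s_2+s_3=1}}
\frac{(s_1s_2s_3)^{-1/2}\,ds_1\,ds_2}
{\big(s_1s_2+s_1s_3|x|^2+s_2s_3|1-x|^2\big)^{1/2}}.
$$
We have $|1-x|^2=e^tD$. Hence, for fixed $t$, the function
$\kappa=\pi^{-1}e^{t/2}D^{-3/2}\mathcal A$ is completely monotone in $D$, and so
it is a positive superposition of the exponentials $e^{-sD}$, $s\geq0$. The
Fourier coefficients of $e^{2s\cos\theta}$ are the Bessel functions $I_n(2s)$,
which are nonnegative and decrease with $|n|$. The same is therefore true of
$c_n(t)=\int\kappa\cos n\theta\,d\theta$, $t\neq0$. For $n\neq0$ and
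$v=\xi+\ii y\in S$ it follows that
\begin{align}\label{re}
\RE g_n(v)&=\frac1{4\pi}\int(c_0-c_n\cosh2\xi t\,\cos2yt)\,dt\\
&\geq\frac1{4\pi}\int(c_0-c_1\cosh t)\,dt=g_1(\hf)=1.\notag
\end{align}

Suppose that $g_0(v_0)=0$ with $0<\RE v_0\leq\hf$. Then \eqref{Tg} gives
$g_1(v_0-\hf)^2=-1$, which contradicts \eqref{re}. So \emph{the only zero of the
functions $g_n$ in $S$ is the double zero of $g_0$ at the origin}.

Finally, for $v=\xi+\ii y\in S$,
$$
\RE g_n(v)\geq g_n(\ii y)-\frac1{4\pi}\iint(\cosh t-1)\,\kappa\,d\theta\,dt,
$$
and the last integral is finite. The integrand of $g_n(\ii y)$ is nonnegative.
Keeping only the region $|w|<1/(4\lambda)$ and using \eqref{as2}, we obtain
\be\label{low}
|g_n(v)|\geq c_*\,\lambda\ln\lambda,\qquad v\in S,
\ee
for some $c_*>0$ and all large $\lambda$.

\section{Pomeron bound and the large $N$ limit}

Fix $\Psi\in\mathcal D$ with $\|\Psi\|=1$. We use the following comparison
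principle, which is modelled on the lemma of Ahlfors \cite{Ah}. Let $G_n$,
$n\in\Z$, be holomorphic near $S$ and satisfy three conditions:
\begin{itemize}
\item[(i)] the ratios $F_n/G_n$ are holomorphic on $S$;
\item[(ii)] $|G_n(v)|/\lambda\to\infty$ as $\lambda\to\infty$, $v\in S$;
\item[(iii)] $|G_n(\pm\hf+\ii y)|^2\geq1+|G_{n+1}(\ii y)G_{n-1}(\ii y)|$ for all
$n$ and $y$.
\end{itemize}
\emph{Then $\|F_n(v)\|\leq|G_n(v)|$ for all $n$ and all $v\in S$.}

Indeed, by \eqref{growth} and (ii) the norm of $F_n/G_n$ tends to zero as
$\lambda\to\infty$. Its supremum $\Lambda$ over all the strips is therefore
attained. By the maximum principle it is attained at a boundary point
$v=\pm\hf+\ii y$ of some strip $n$. At that point \eqref{ineq} and (iii) give
$$
\Lambda^2|G_n(v)|^2\leq1+\Lambda^2|G_{n+1}(\ii y)G_{n-1}(\ii y)|
\leq1+\Lambda^2\big(|G_n(v)|^2-1\big).
$$
Hence $\Lambda\leq1$.

Next we convert bounds on $F_n$ into bounds on the energy. Suppose that
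$\|F_0(\ii y)\|\,\|F_{\pm2}(\ii y)\|\leq B(y)$. By \eqref{ineq}, the subharmonic
functions $\ln\|F_{\pm1}\|$ are at most $\hf\ln(1+B)$ on both boundary lines of
$S$. By \eqref{growth} they are bounded above by a function of logarithmic
growth. The Poisson formula for the strip gives, for $-\hf<\xi<\hf$,
\be\label{poisson}
\ln\|F_{\pm1}(\xi)\|\leq\frac12\int_\R
\frac{\cos\pi\xi\,\cosh\pi y}{\sinh^2\pi y+\cos^2\pi\xi}\,\ln(1+B(y))\,dy.
\ee
The left-hand side vanishes at $\xi=\hf$. Divide by $\hf-\xi$, let $\xi\to\hf$
and use \eqref{HQ}. The result is
\be\label{energy}
\langle\Psi,H_N\Psi\rangle\geq
-\frac\pi4\int_\R\frac{\cosh\pi y}{\sinh^2\pi y}\,\ln(1+B(y))\,dy.
\ee

The function $\tan(\pi v/2)$ has modulus one on the boundary of $S$. On the
imaginary axis its modulus is $\tau(y)=|\tanh(\pi y/2)|<1$. Our first choice is
$$
G_0(v)=g_0(v)\tan^{N-2}\frac{\pi v}2,\qquad G_n=g_n,\quad n\neq0.
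$$
Condition (i) follows from \eqref{zero} and the description of the zeros of
$g_n$. Condition (ii) follows from \eqref{low}, and (iii) from \eqref{Tg}. Thus
$H_N\geq-\varepsilon_N$, where
\be\label{eps}
\varepsilon_N=\frac\pi4\int_\R\frac{\cosh\pi y}{\sinh^2\pi y}\,
\ln\Big(1+g_0(\ii y)g_2(\ii y)\,\tau(y)^{N-2}\Big)dy.
\ee
This sequence is strictly decreasing.

For $N=2$ the logarithm in \eqref{eps} equals $\ln|g_1(\pm\hf+\ii y)|^2$. By
\eqref{re} the function $\ln|g_1|$ is harmonic in $S$, and it grows
logarithmically. So \eqref{poisson} holds for it with equality. Passing to the
limit $\xi\to\hf$ and using \eqref{val}, we find
$$
\varepsilon_2=-\hf g_1'(\hf)=4\ln2.
$$
This proves \eqref{A}. The value obtained agrees with the minimum of
\eqref{bfkl}, which was not used in the derivation.

For large $N$ the factor $\tau^N$ is small up to $|y|\approx\pi^{-1}\ln N$, and
it is better to move the comparison function to that point. We need two
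elementary inequalities:
$$
\tau(y)\leq\exp(-2e^{-\pi|y|}),\quad y\in\R;\qquad
\tau(y)^2\geq\exp(-5e^{-\pi|y|}),\quad|y|\geq1.
$$
The function $g_0(\ii s)g_2(\ii s)/\tau(s)^2$ is continuous. Choose an absolute
constant $c\geq3$ so large that
\be\label{c}
\exp(-2ce^{-\pi})\,\frac{g_0(\ii s)g_2(\ii s)}{\tau(s)^2}\leq\frac34,
\qquad|s|\leq1.
\ee
For $N\geq c$ put $y_0=\pm\pi^{-1}\ln(N/c)$ and
$$
G_0(v)=2g_0(v-\ii y_0)\,\frac{\tan^N(\pi v/2)}{\tan^2(\pi(v-\ii y_0)/2)},\qquad
G_n(v)=2g_n(v-\ii y_0),\quad n\neq0.
$$
Conditions (i) and (ii) hold as before, and (iii) is immediate for $n\neq\pm1$.
For $n=\pm1$, with $s=y-y_0$, condition (iii) reads
$$
g_0(\ii s)g_2(\ii s)\Big(\frac{\tau(y)^N}{\tau(s)^2}-1\Big)\leq\frac34.
$$
Since $|y|\leq|s|+|y_0|$, we have $\tau(y)^N\leq\exp(-2ce^{-\pi|s|})$. For
$|s|\geq1$ the bracket is therefore nonpositive, and for $|s|\leq1$ the
inequality follows from \eqref{c}.

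We apply the comparison principle with both signs of $y_0$ and recall that
$g_n=O(\lambda^2)$. This shows that in \eqref{energy} one can take
$$
B(y)=C(1+|s|)^4\,\tau(y)^N,\qquad s=|y|-|y_0|,
$$
with an absolute constant $C$. Now use $\ln(1+B)\leq B$, the bound
$\tau(y)^2\cosh\pi y/\sinh^2\pi y\leq Ce^{-\pi|y|}$, and $N-2\geq N/3$. Since
$e^{-\pi|y|}=(c/N)e^{-\pi s}$, the integral in \eqref{energy} is at most
$$
\frac CN\int_\R(1+|s|)^4\,e^{-\pi s}\exp\Big(-\frac{2c}3e^{-\pi s}\Big)ds.
$$
The last integral converges and does not depend on $N$. The finitely many values
$N<c$ are covered by \eqref{A}. This proves \eqref{B}.

\section{Odd number of reggeons}

The solutions of \cite{BLV}, and their extension to more gluons by Vacca
\cite{V}, are obtained by splitting one gluon into two. The splitting map has the
form of the coboundary operator of cyclic cohomology \cite{Co}. We show that the
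Hamiltonian is the corresponding Laplacian. A similar mechanism underlies the
supersymmetry of spin chains found by Yang and Fendley \cite{YF}.

Let $\Psi\in\mathcal D$ satisfy the symmetry condition in \eqref{C}. Introduce
an auxiliary mass $m>0$ and write
$$
\varpi(k)=\frac1{|k|^2+m^2},\qquad dk=\frac{d^2k}{\pi},\qquad
\psi=\frac{\hat\Psi(k_1,\dots,k_N)}{\prod_j\varpi(k_j)}.
$$
Then $\psi$ is a Schwartz function. For functions of $M$ momenta we use the
scalar product $(f,f')=\int\bar ff'\prod_j\varpi(k_j)\,dk_j$ and its norm
$\|\cdot\|_m$. The operator
$$
(Uf)(k_1,\dots,k_M)=(-1)^{M-1}f(k_2,\dots,k_M,k_1)
$$
is unitary, $U^M=1$, and $\Pi=M^{-1}\sum_{i=0}^{M-1}U^i$ is an orthogonal
projection. By assumption $U\psi=\psi$.

The splitting operators and their adjoints are
\begin{align*}
(\delta_jf)(k_1,\dots,k_{M+1})&=f(\dots,k_j+k_{j+1},\dots),\\
(\delta_j^*f)(k_1,\dots,k_{M-1})&=\frac1{\varpi(k_j)}
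\int f(\dots,l,k_j-l,\dots)\,\varpi(l)\varpi(k_j-l)\,dl.
\end{align*}
Directly from the definitions,
\begin{align*}
U\delta_j\psi&=-\delta_{j+1}\psi,&&1\leq j\leq N-1,\\
U\delta_j^*\psi&=-\delta_{j+1}^*\psi,&&1\leq j\leq N-2,\\
\delta_1^*\delta_j\psi&=\delta_{j-1}\delta_1^*\psi,&&3\leq j\leq N.
\end{align*}
On functions of $N+1$ momenta $U^N=U^{-1}$. Hence
\begin{align*}
(N+1)\|\Pi\delta_1\psi\|_m^2
&=\|\delta_1\psi\|_m^2-2\RE(\delta_1\psi,\delta_2\psi)
+\sum_{j=3}^N(-1)^{j-1}(\delta_{j-1}^*\psi,\delta_1^*\psi),\\
(N-1)\|\Pi\delta_1^*\psi\|_m^2
&=\|\delta_1^*\psi\|_m^2
+\sum_{j=2}^{N-1}(-1)^{j-1}(\delta_j^*\psi,\delta_1^*\psi).
\end{align*}
When these equalities are added, the two sums cancel. Therefore
\be\label{sos}
\mathcal E_m:=\|\delta_1\psi\|_m^2-2\RE(\delta_1\psi,\delta_2\psi)
+\|\delta_1^*\psi\|_m^2\geq0.
\ee

It remains to let $m\to0$. We suppress the integrations over $k_3,\dots,k_N$,
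which carry the weights $|k_j|^2+m^2$, and put $k_1'=k_1+q$, $k_2'=k_2-q$.
Writing out the three terms of \eqref{sos}, we get
\begin{align*}
\mathcal E_m&=\int\omega(k_1)\,|k_1k_2|^2\,|\hat\Psi|^2\,dk_1dk_2\\
&\quad-\int\varpi(q)\,R\;\overline{\hat\Psi(k_1',k_2')}\,\hat\Psi(k_1,k_2)\,
dk_1dk_2dq+O(m^2\ln m),
\end{align*}
where
$$
\omega(k)=\int_0^1\frac{(|k|^2+m^2)\,ds}{s(1-s)|k|^2+m^2},\qquad
R=|k_1'k_2|^2+|k_1k_2'|^2-|q|^2|k_1+k_2|^2.
$$
Since $k_1k_2'-k_1'k_2=-q(k_1+k_2)$, we have
$R=2\RE(k_1\bar k_2\bar k_1'k_2')$. In the coordinate representation the second
integral is therefore the integral of
$$
2K_0(m|z_1-z_2|)\big(|\partial_1\bar\partial_2\Psi'|^2
+|\bar\partial_1\partial_2\Psi'|^2\big),
$$
up to $O(m^2\ln m)$ and the positive Plancherel constant common to both terms.
Here $K_0$ is the Macdonald function. As $m\to0$,
$$
\omega(k)=2\ln\frac{|k|^2}{m^2}+o(1),\qquad
2K_0(m|z|)=-\ln|z|^2-\ln\frac{m^2}4-2\gamma+o(1).
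$$
The remainders are dominated by $C(1+|\ln|k||)$ and, on compact sets, by a
constant. The terms with $\ln m$ cancel. By the cyclic symmetry, $2\ln|p_1|^2$
may be replaced by $\ln|p_1|^2+\ln|p_2|^2$. Comparing with \eqref{h}, we see that
$\mathcal E_m$ tends to a positive multiple of
$$
\langle\Psi,h_{12}\Psi\rangle=\frac4N\langle\Psi,H_N\Psi\rangle.
$$
Together with \eqref{sos}, this proves \eqref{C}.

\section{Conclusions}

We have established three bounds for the intercepts of compound states of
reggeized gluons. First, $j_N<j_2$ for every $N\geq3$ (Section 5), so the BFKL
Pomeron dominates all multi-reggeon exchanges described by $H_N$. This decides
the disagreement between \cite{DKKM} and \cite{dVL} on this point: a four-gluon
solution with an intercept above the Pomeron cannot belong to the spectrum of
$H_4$. Second, $j_N\leq1+C\alpha_sN_c/(\pi N)$, which is the order of decay
suggested by the numerical results of \cite{DKKM}. Third, $j_N\leq1$ for all odd
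$N$ (Section 6). Combined with the exact solutions of \cite{BLV}, whose energies
reach zero, this shows that the intercept of the three-gluon odderon equals one
in the leading logarithmic approximation, for every $N_c\geq3$.

For $N\geq4$ our results are one-sided. We have not proved that $E_N<0$ for even
$N$, and we have not determined the best constant in \eqref{B}. It is natural to
expect that for even $N$ the ground state corresponds to a solution of
\eqref{Tg} whose only zero in the strips is a zero of order $N$ at the origin.
Proving this would give exact integral equations for these intercepts.

It would also be interesting to extend the comparison principle to other spins
of the principal series, and to the complex rational many-body models of
\cite{SS}, where pairs of recurrence-difference equations are available as well.

\end{document}
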